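\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EG}{\mathcal{EG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Peel}{Peel}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\sort}{sort}

\begin{document}

\begin{abstract}
Billey and Pawlowski used Specht modules to prove that the Edelman--Greene tableaux of a pattern inject into those of any permutation containing it. They left open the problem of exhibiting such an injection. We construct one, and deduce a stronger inequality for several disjoint patterns.
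\end{abstract}

\title{An explicit pattern injection for Edelman--Greene tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Preliminaries}
In this paper, we show how to turn the Edelman--Greene tableaux of a permutation into those of a larger permutation that contains it as a pattern. Let $s_i=(i\ i{+}1)$. A \emph{reduced word} for $w\in S_n$ is a shortest word $a_1\cdots a_\ell$ with $w=s_{a_1}\cdots s_{a_\ell}$, and $\Red(w)$ is the set of these words.

Tableaux are semistandard and drawn in English notation. The \emph{column word} of a tableau lists its columns from left to right, each from bottom to top. We write $\EG(w)$ for the set of tableaux with strictly increasing rows and columns whose column word lies in $\Red(w)$, and $e(w,\lambda)$ for the number of them with shape $\lambda$. Edelman and Greene~\cite{EG} gave a bijection between $\Red(w)$ and the pairs $(P,Q)$ in which $P\in\EG(w)$ and $Q$ is standard of the same shape. The words sharing a given $P$ form a \emph{Coxeter--Knuth class}. Up to transposing $\lambda$, the numbers $e(w,\lambda)$ are the Schur coefficients of Stanley's symmetric function $F_w$~\cite{Sta}.

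For $I\subseteq[n]$, the \emph{pattern} of $w$ at $I$ is the permutation in $S_{|I|}$ whose entries have the same relative order as the entries $w(i)$, $i\in I$. Billey and Pawlowski~\cite[Theorem 1.1]{BP} proved that if $v$ is a pattern of $w$, then there is an injection $\EG(v)\to\EG(w)$ that enlarges shapes and sends tableaux of equal shape to tableaux of equal shape. Their proof compares multiplicities in Specht modules and does not produce a map. The problem of finding an explicit one is raised in~\cite[Remark 4.5]{BP}.

\subsection{Results}
We solve this problem for all $v$ and $w$. For partitions $\lambda$ and $\mu$, let $\lambda+\mu$ be their row-by-row sum, $\lambda\cup\mu$ the partition formed by the parts of both, and $\lambda^t$ the transpose. Thus $(\lambda\cup\mu)^t=\lambda^t+\mu^t$. Given $w$ and $I\subseteq[n]$, let $q(I)$ be the partition with parts
\[
\#\{i\in I: i<k,\ w(i)>w(k)\},\qquad k\notin I.
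\]

\begin{theorem}\label{thm:main}
Let $v$ be the pattern of $w$ at $I$. The map $\iota$ defined in Section~\ref{ssec:map} is an injection $\EG(v)\to\EG(w)$. It is computable in polynomial time, and
\[
\sh(\iota(P))=\bigl(\sh(P)\cup q(I)\bigr)+\sum_{i\notin I}q(\{i\}).
\]
\end{theorem}

The proof rests on a new description of the tableaux. First, we take a tableau apart, one column of the permutation's diagram at a time, and record the shapes that occur. We then show that the possible records are the sorted forms of certain chains of compositions, which have one coordinate for each row of the diagram (Theorem~\ref{thm:chains}). A new row can always be added to such a chain, as a coordinate that never interacts with the others. New columns are added in the same way after transposing.

The same construction combines the tableaux of several disjoint patterns. This gives an inequality that contains the one in~\cite{BP} as the case where all blocks but one are singletons.

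\begin{theorem}\label{thm:sum}
Let $I_1,\dots,I_d$ be a set partition of $[n]$, and let $v_s$ be the pattern of $w$ at $I_s$. Then
\[
|\EG(w)|-1\ \ge\ \sum_{s=1}^d\bigl(|\EG(v_s)|-1\bigr).
\]
If $\lambda_1,\dots,\lambda_d$ are partitions with $e(v_s,\lambda_s)\ge1$ for all $s$, and $\nu=\sum_s(\lambda_s\cup q(I_s))$, then
\[
e(w,\nu)-1\ \ge\ \sum_{s=1}^d\bigl(e(v_s,\lambda_s)-1\bigr).
\]
\end{theorem}

\subsection{Patterns and reduced words}
The first link between patterns and these tableaux is Stanley's theorem that $F_w$ is a single Schur function exactly when $w$ is \emph{vexillary}, that is, avoids $2143$~\cite{Sta}. Billey and Pawlowski used their injection to show that for each $k$, the condition $|\EG(w)|\le k$ is characterized by finitely many forbidden patterns. They note that work of Tenner~\cite{Ten} gives an explicit injection when $v$ is vexillary. In that case $\EG(v)$ has only one element. We know of no earlier construction for general $v$ and $w$.

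One obstacle is that adding an entry to a permutation adds both a row and a column to its diagram, and the diagram halfway through need not belong to any permutation. We therefore work with the northwest diagrams and peelable tableaux of Reiner and Shimozono~\cite{RSplac,RSpeel}.

\subsection{Structure of the paper}
Section~\ref{sec:bij} recalls peelable tableaux and the two bijections of Reiner and Shimozono that we use. Section~\ref{sec:keys} follows the left key of a tableau as it is peeled, and determines which sequences of shapes can occur. In Section~\ref{sec:proofs} we define the injection and prove both theorems.

\section{Two bijections}\label{sec:bij}

\subsection{Peelable tableaux}
We assume the basic theory of Knuth equivalence $\equiv$, jeu de taquin and evacuation~\cite{Ful}. We write $\rect(X)$ for the rectification of a skew tableau $X$. The Pieri rule will be used in the following standard form.

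\begin{lemma}\label{lem:strip}
Let $U$ be a tableau of shape $\nu$, and let $|\lambda|=|\nu|+m$. Some skew tableau of shape $\lambda/(m)$ rectifies to $U$ if and only if $\lambda/\nu$ is a horizontal strip, and then exactly one does. It is obtained from $U$ by reverse slides begun at the cells of the strip, from left to right. The $i$th slide vacates the cell $(1,i)$.

The same holds for $\lambda/(1^m)$ and vertical strips. Here the cells are taken from top to bottom, and the $i$th slide vacates $(i,1)$.
\end{lemma}

A \emph{diagram} is a subset $D$ of $[n]\times[n]$, drawn in matrix coordinates. Its $j$th column is the set $C_j=\{i:(i,j)\in D\}$, and we put
\[
A_j=C_j\cup C_{j+1}\cup\dots\cup C_n,\qquad A_{n+1}=\emptyset.
\]
The diagram is \emph{northwest} if $(i,j'),(i',j)\in D$ with $i<i'$ and $j<j'$ imply $(i,j)\in D$. Equivalently, each $C_j$ is an initial segment of $A_j$. This property is preserved by transposing and by erasing rows or columns. The \emph{Rothe diagram}
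\[
D(w)=\{(i,w(k)):i<k,\ w(i)>w(k)\}
\]
is northwest, and $D(w^{-1})=D(w)^t$.

We say that a tableau $T$ \emph{begins with} a set $C$ if the top $|C|$ entries of its first column are the elements of $C$. Erasing these entries and rectifying then gives a tableau $T-C$.

\begin{definition}[\cite{RSplac,RSpeel}]
Let $D$ be northwest. A tableau $T$ is \emph{$D$-peelable} if there are tableaux $T=T_1,T_2,\dots,T_{n+1}=\emptyset$ such that each $T_j$ with $j\le n$ begins with $C_j$, and $T_{j+1}=T_j-C_j$. The set of these tableaux is $\Peel(D)$. The \emph{record} of $T$ is the sequence $(\sh T_1,\dots,\sh T_{n+1})$.
\end{definition}

The letter $i$ occurs in $T$ once for each cell in row $i$ of $D$. Empty rows and columns play no role, so rows and columns may be relabelled in any order-preserving way. By Lemma~\ref{lem:strip}, the skew shape $\sh T_j/\sh T_{j+1}$ is a vertical strip. We recover $T_j$ by sliding $T_{j+1}$ into this strip and writing $C_j$ in the vacated cells. Hence \emph{a peelable tableau can be rebuilt from its record}.

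\subsection{Plactification}
The Lascoux--Sch\"utzenberger involution $\sigma_r$ acts on a word as follows. Match letters $r+1$ with later letters $r$, as one matches parentheses. The unmatched letters among these form a subword $r^a(r+1)^b$, which is replaced by $r^b(r+1)^a$. The \emph{plactification} map is defined on words by
\[
\phi(\emptyset)=\emptyset,\qquad \phi(a_1a_2\cdots a_\ell)=a_1\,\sigma_{a_1}\bigl(\phi(a_2\cdots a_\ell)\bigr).
\]
It can be inverted one letter at a time, from left to right. In our conventions, the theorem of Reiner and Shimozono reads as follows.

\begin{theorem}[\cite{RSplac}; see also~\cite{RSpeel}]\label{thm:plac}
If $P\in\EG(w)$, then $\phi$ takes the column word of $P$ to the column word of a tableau $\phi(P)$ of the same shape. The map $P\mapsto\phi(P)$ is a bijection $\EG(w)\to\Peel(D(w)^t)$.
\end{theorem}

We will also use the fact that $P\mapsto P^t$ is a bijection $\EG(w^{-1})\to\EG(w)$~\cite{EG}.

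\subsection{Transposition}
Let $T\in\Peel(D)$ have record $(\lambda^1,\dots,\lambda^{n+1})$. We define a tableau $T^*$ of shape $(\lambda^1)^t$. Start with the empty tableau. For $j=n,\dots,1$, slide the current tableau into the horizontal strip $(\lambda^j)^t/(\lambda^{j+1})^t$, and write $j$ in the $|C_j|$ vacated cells.

Deleting the entries less than $j$ from $T^*$ and rectifying gives $T_j^*$. So $T^*$ determines the record of $T$, and therefore $T$ itself.

\begin{theorem}\label{thm:star}
For every northwest diagram $D$, the map $T\mapsto T^*$ is a bijection $\Peel(D)\to\Peel(D^t)$ that transposes shapes.
\end{theorem}

A bijection with this property is given in~\cite{RSpeel}. We include a proof for the version just defined. It compares two ways of removing a hook from a tableau.

Let $\ep_1<\dots<\ep_k$ be new letters, smaller than every integer. A \emph{marked tableau} is a tableau $V$ containing each $\ep_i$ exactly once. These letters form its \emph{core}, and the remaining skew tableau is its \emph{outer part} $V^\circ$. The \emph{trace} of $V$ is the sequence whose $i$th term, for $0\le i\le k$, is the shape obtained by deleting $\ep_1,\dots,\ep_i$ and rectifying. By Lemma~\ref{lem:strip} with $m=1$, every tableau $U$ and every chain of $k$ single-cell removals ending at $\sh U$ arise as $\rect(V^\circ)$ and the trace of exactly one marked tableau $V$.

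\begin{lemma}\label{lem:marked}
Let $V,V'$ be marked tableaux of the same shape and with the same outer part. Let $W,W'$ be marked tableaux whose traces are the transposes of the traces of $V,V'$, and whose outer parts have the same rectification. Then $W$ and $W'$ have the same outer part, and their cores are the transposes of the cores of $V$ and $V'$.
\end{lemma}

\begin{proof}
Standardization commutes with slides, so we may assume that all four tableaux are standard, with $N$ cells. The evacuation of a marked tableau $V$ consists of the evacuation of $\rect(V^\circ)$ together with a skew tableau $E(V)$ on the $k$ largest letters. This skew tableau encodes the trace.

Evacuation reverses and complements reading words, up to Knuth equivalence. Hence the core of $V$ is the evacuation of $\rect(E(V))$, after relabelling. We have $E(W)=E(V)^t$ and $E(W')=E(V')^t$, and transposition commutes with rectification and evacuation. This proves the statement about cores.

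Let $d_i$ be Haiman's elementary dual equivalence on the letters $i-1,i,i+1$. We use three facts from~\cite{Hai}: the $d_i$ connect any two standard tableaux of the same straight shape, they commute with transposition, and evacuation conjugates $d_i$ to $d_{N+1-i}$.

By the first fact, $V$ and $V'$ are joined by moves $d_i$ with $1<i<k$. By the third, $E(V)$ and $E(V')$ are joined by elementary dual equivalences. By the second, so are $E(W)$ and $E(W')$. The evacuations of $W$ and $W'$ agree elsewhere, so $W$ and $W'$ are joined by moves $d_i$ with $1<i<k$. These moves fix the outer part.
\end{proof}

\begin{lemma}\label{lem:row}
Let $D$ be northwest with no cells above row $r$. Let $R$ be the set of column indices of the cells in row $r$, and let $D^-$ be $D$ with that row erased. For $T\in\Peel(D)$, let $T^-$ be obtained by deleting the letters $r$ and rectifying. Then $T^-\in\Peel(D^-)$, the tableau $T^*$ begins with $R$, and $T^*-R=(T^-)^*$.
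\end{lemma}

\begin{proof}
We use induction on $|D|$. There is nothing to prove if $R$ is empty. Otherwise let $C=C_c$ be the first nonempty column. Since $D$ is northwest, $(r,c)\in D$. Put $m=|C|$, $p=|R|$ and $k=m+p-1$.

The $p$ letters $r$ in the first row of $T$ and the letters of $C$ in its first column fill a hook with $k$ cells. Let $X$ be the rest of $T$, and let $U=\rect(X)$. Form marked tableaux $V$ and $V'$ with outer part $X$. In $V$ we number the hook down its column first and then along its row. In $V'$ we number it along its row first and then down its column.

\emph{Step 1: removing the hook from $T$.}
Deleting $\ep_1,\dots,\ep_m$ from $V$ gives the same skew tableau as deleting $C$ from $T$, except that the remaining letters $r$ are standardized. So the $m$th term of the trace of $V$ is $\sh(T-C)$, and $(T-C)^-=U$.

Now delete $\ep_1,\dots,\ep_p$ from $V'$, delete the letters $r$ from $T$, and rectify both. The slides into $(1,p),\dots,(1,2)$ avoid the first column, so they agree in the two tableaux. In $V'$, the last slide starts by moving $\ep_{p+1},\dots,\ep_k$ up one cell.

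In $T$, write $C=\{r=b_1<\dots<b_m\}$. The letters $b_2,\dots,b_m$ are the $m-1$ smallest distinct letters still present. So for $i<m$, any entry in cell $(i,2)$ is at least $b_{i+1}$. The last slide therefore starts by moving $b_2,\dots,b_m$ up one cell, and then continues as it does in $V'$. It follows that the $p$th term of the trace of $V'$ is $\sh(T^-)$, that $T^-$ begins with $C\setminus\{r\}$, and that
\[
T^--(C\setminus\{r\})=U.
\]

Apply the induction hypothesis to $T-C$. It shows that $U$ is peelable for $D^-$ with column $c$ erased, so $T^-\in\Peel(D^-)$. It also shows that $(T-C)^*$ begins with $R\setminus\{c\}$, and that
\begin{equation}\label{eq:ind}
(T-C)^*-(R\setminus\{c\})=U^*.
\end{equation}

\emph{Step 2: finding the hook in $T^*$.}
Let $W,W'$ be the marked tableaux whose outer parts rectify to $U^*$ and whose traces are the transposes of those of $V,V'$. By Lemma~\ref{lem:marked} they have a common outer part $Y$. The core of $W$ has $\ep_1,\dots,\ep_m$ in its first row, with the other letters below $\ep_1$. The core of $W'$ has $\ep_1,\dots,\ep_p$ in its first column, with the other letters to the right of $\ep_1$.

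Delete $\ep_1,\dots,\ep_m$ from $W$ and rectify, obtaining $W_0$. This tableau has the shape of $(T-C)^*$ and begins with $\ep_{m+1},\dots,\ep_k$, and the rest of it rectifies to $U^*$. By~\eqref{eq:ind} and Lemma~\ref{lem:strip}, $W_0$ agrees with $(T-C)^*$ outside the top $p-1$ cells of the first column.

We obtain $W$ from $W_0$, and $T^*$ from $(T-C)^*$, by $m$ reverse slides begun at the same cells. In both cases only the first slide enters the first column. In $W_0$ it must move all of $\ep_{m+1},\dots,\ep_k$ down, so it passes through $(p,1)$. Before reaching that cell it examines none of the top $p-1$ cells of the first column, and afterwards its path is forced. So it takes the same path in $(T-C)^*$. The later slides stay in columns where the two tableaux agree, so they coincide too. Hence $T^*$ consists of $Y$ and a hook, which has $R$ in its column and $m$ letters $c$ in its row.

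\emph{Step 3: removing $R$.}
Deleting $R$ from $T^*$ gives the same skew tableau as deleting $\ep_1,\dots,\ep_p$ from $W'$, up to standardizing the remaining letters $c$. Thus $T^*-R$ has shape $\sh(T^-)^t$. It contains $m-1$ letters $c$, and deleting them and rectifying gives $U^*$. By Lemma~\ref{lem:strip}, these properties characterize $(T^-)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Lemma~\ref{lem:row} and induction on the number of nonempty rows give $T^*\in\Peel(D^t)$. The map is injective, and so is the corresponding map for $D^t$. Both sets are finite, so both maps are bijections.
\end{proof}

\section{The action of peeling on keys}\label{sec:keys}

\subsection{Basics of key polynomials}
A \emph{composition} on a finite set $A$ of integers is a family $\alpha=(\alpha_i)_{i\in A}$ of nonnegative integers. We write $\sort(\alpha)$ for the partition with the same parts, and $\one_C$ for the indicator vector of $C$. A \emph{left swap} exchanges two entries $\alpha_i<\alpha_k$ with $i<k$; the term comes from~\cite{AS}. We write $\gamma\preceq\alpha$ if $\gamma$ is obtained from $\alpha$ by a possibly empty sequence of left swaps. This relation is preserved when the same new coordinates are inserted into both compositions.

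Let $S_N$ act on compositions on $[N]$ by $(z\cdot\alpha)_{z(i)}=\alpha_i$, and let $\le$ be the Bruhat order. For $i<k$, we have $(i\ k)z<z$ exactly when $z^{-1}(i)>z^{-1}(k)$. For a partition $\lambda$ with at most $N$ parts, this gives two standard facts.
\begin{enumerate}
\item[(B1)] If $u\le z$, then $u\cdot\lambda\preceq z\cdot\lambda$.
\item[(B2)] If $\gamma\preceq z\cdot\lambda$, then the shortest $u$ with $u\cdot\lambda=\gamma$ satisfies $u\le z$.
\end{enumerate}

The Demazure operators are
\[
\pi_kf=\frac{x_kf-x_{k+1}\,s_kf}{x_k-x_{k+1}}.
\]
They are idempotent and satisfy the braid relations, so $\pi_z$ can be defined using any reduced word for $z$. The \emph{key polynomials} $\kappa_{z\cdot\lambda}=\pi_zx^\lambda$ depend only on the composition $z\cdot\lambda$, and they are linearly independent~\cite{RSkey}.

The \emph{left key} of a tableau $T$ is a tableau of the same shape, defined by Lascoux and Sch\"utzenberger~\cite{LS}. Its column of length $h$ is found by using jeu de taquin to permute the column lengths of $T$ so that $h$ comes first, and taking the first column. Its columns are nested. Let $\key(T)$ be its content. Then $\sort(\key T)=\sh T$, the composition $\key(T)$ is supported on the letters of $T$, and $\key$ commutes with order-preserving relabelling.

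A \emph{flagged word} is a factorized word $u=u_N\cdots u_2u_1$ in which each $u_k$ is a weakly increasing, possibly empty, word in the letters $k,\dots,N$. Its weight is $x^u=\prod_kx_k^{|u_k|}$.

\begin{theorem}[{\cite{LS}, \cite[Theorem 5]{RSkey}}]\label{thm:flagged}
If $T$ is a tableau with entries in $[N]$, then $\kappa_{\key(T)}=\sum x^u$, summed over all flagged words $u$ that are Knuth equivalent to $T$.
\end{theorem}

\subsection{Adding one column}
Fix $0\le m\le N$. We expand $x_1\cdots x_m\kappa_\alpha$ in two ways. The first expansion is the kind of recursion that underlies the peelable tableau rule of~\cite{RSpeel}.

\begin{lemma}\label{lem:tableaux}
Let $U$ be a tableau with entries in $[N]$. Then
\[
x_1\cdots x_m\,\kappa_{\key(U)}=\sum_T\kappa_{\key(T)},
\]
summed over the tableaux $T$ that begin with $[m]$ and satisfy $T-[m]=U$.
\end{lemma}

\begin{proof}
For a flagged word $u$, form $\hat u$ by putting the letter $k$ at the front of $u_k$ for each $k\le m$. We claim that the insertion tableau $T$ of $\hat u$ begins with $[m]$, and that $T-[m]\equiv u$.

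Column-insert $\hat u$ from right to left, keeping track of the first column and of the word $b$ of letters bumped from it. Each newly bumped letter is put at the front of $b$. Suppose $h$ of the added letters have been inserted so far. We show that the first column, read upwards, has the form $a\,h\cdots21$, where $ab$ is Knuth equivalent to the part of $u$ read so far.

The next letter of $u$ exceeds $h$, so inserting it amounts to column-inserting it into $a$. This preserves the statement. The added letter $h+1$ bumps the last letter of $a$, if there is one, and this leaves the word $ab$ unchanged. At the end, the first column of $T$ is $a\,m\cdots1$ and its other columns form the insertion tableau of $b$. So $T-[m]\equiv ab\equiv u$, as claimed.

Conversely, suppose that the insertion tableau of a flagged word begins with $[m]$. By Schensted's theorem, applied to the letters at most $m$, the word has a subword $m\cdots21$. Let the letter $k$ of this subword lie in factor $i_k$. Then $i_1<\dots<i_m$ because factors weakly increase, and $i_k\le k$ because the word is flagged. So $i_k=k$, and the $k$th factor starts with $k$. Hence the word is $\hat u$ for a unique flagged word $u$. The lemma now follows from Theorem~\ref{thm:flagged}.
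\end{proof}

The second expansion comes from the minuscule case of a commutation formula of Pittie and Ram~\cite{PR}. We prove the form that we need. For $y\in S_N$, put $S(y)=\{k:y(k)\le m\}$. For a set $S$, put $x^S=\prod_{k\in S}x_k$.

\begin{lemma}\label{lem:PR}
For each $z\in S_N$ there is a multiset $\mathcal Y(z)$ of permutations $y\le z$ such that, as operators,
\[
x_1\cdots x_m\,\pi_z=\sum_{y\in\mathcal Y(z)}\pi_y\,x^{S(y)}.
\]
Moreover, for each $u\le z$ there is a $y\in\mathcal Y(z)$ with $u\le y$ and $S(u)=S(y)$.
\end{lemma}

\begin{proof}
If $z$ is the identity, take $\mathcal Y(z)=\{z\}$. Otherwise write $z=z's_k>z'$, and multiply the identity for $z'$ on the right by $\pi_k$. Consider the term indexed by $y\in\mathcal Y(z')$, with $S=S(y)$.
\begin{enumerate}
\item Suppose $S$ contains both or neither of $k$ and $k+1$. Then $x^S$ commutes with $\pi_k$. We get the term indexed by the longer of $y$ and $ys_k$.
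\item Suppose $k\in S$ and $k+1\notin S$. Then $ys_k>y$ and $x^S\pi_k=\pi_kx^{s_kS}+x^S$. We get the terms indexed by $ys_k$ and $y$.
\item Suppose $k\notin S$ and $k+1\in S$. Then $ys_k<y$ and $x^S\pi_k=(\pi_k-1)x^{s_kS}$. Since $\pi_y\pi_k=\pi_y$, we get zero.
\end{enumerate}
This defines $\mathcal Y(z)$. Its members are at most $z$ by the subword property.

Now let $u\le z$, and let $u'$ be the shorter of $u$ and $us_k$. The lifting property of the Bruhat order gives $u'\le z'$. Choose $y\in\mathcal Y(z')$ with $u'\le y$ and $S(u')=S(y)$. Since $u'(k)<u'(k+1)$, case (3) does not occur. In case (1), the longer of $y$ and $ys_k$ has the required properties. In case (2), take $y$ if $u=u'$, and take $ys_k$ if $u=u's_k$.
\end{proof}

Comparing the two expansions tells us how keys change when a column is added.

\begin{lemma}\label{lem:step}
Let $U$ be a tableau with entries in $[N]$.
\begin{enumerate}
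\item[(a)] If $T$ begins with $[m]$ and $T-[m]=U$, then $\key(T)-\one_{[m]}\preceq\key(U)$.
\item[(b)] If $\gamma\preceq\key(U)$, then there is such a $T$ with $\gamma+\one_{[m]}\preceq\key(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\key(U)=z\cdot\lambda$, where $\lambda=\sh U$. By Lemma~\ref{lem:PR},
\[
x_1\cdots x_m\,\kappa_{\key(U)}=\sum_{y\in\mathcal Y(z)}\pi_y\,x^{\lambda+\one_{S(y)}}.
\]
Suppose $\lambda+\one_{S(y)}$ is not a partition. Then there is a $k$ with $\lambda_k=\lambda_{k+1}$, $k\notin S(y)$ and $k+1\in S(y)$. In that case $\pi_y=\pi_y\pi_k$, and the term vanishes because $\pi_k(x_{k+1})=0$. Every other term is $\kappa_\beta$ with
\[
\beta=y\cdot(\lambda+\one_{S(y)})=y\cdot\lambda+\one_{[m]}.
\]
By Lemma~\ref{lem:tableaux} and linear independence, these $\beta$ are exactly the compositions $\key(T)$. Since $y\le z$, part (a) follows from (B1).

For (b), let $u$ be the shortest permutation with $u\cdot\lambda=\gamma$. Then $u\le z$ by (B2). Also $u(k)<u(k+1)$ whenever $\lambda_k=\lambda_{k+1}$, so $\mu=\lambda+\one_{S(u)}$ is a partition. Choose $y\in\mathcal Y(z)$ with $u\le y$ and $S(y)=S(u)$. Then $y\cdot\mu=\key(T)$ for one of our tableaux $T$. By (B1), we have $\gamma+\one_{[m]}=u\cdot\mu\preceq y\cdot\mu$.
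\end{proof}

\subsection{Swap chains and records}
We can now say which sequences of partitions are records.

\begin{definition}
A \emph{swap chain} for a northwest diagram $D$ is a sequence $\alpha^1,\dots,\alpha^{n+1}$, where $\alpha^j$ is a composition on $A_j$, such that
\[
\alpha^j-\one_{C_j}\preceq\alpha^{j+1}\qquad(1\le j\le n).
\]
The comparison is made on $A_j$, after extending $\alpha^{j+1}$ by zeros.
\end{definition}

\begin{theorem}\label{thm:chains}
Let $D$ be northwest. A sequence of partitions is the record of a $D$-peelable tableau if and only if it equals $(\sort\alpha^1,\dots,\sort\alpha^{n+1})$ for some swap chain for $D$. The tableau is then unique.
\end{theorem}

\begin{proof}
We have already seen uniqueness. For each $j$, relabel $A_j$ as $[N]$ in increasing order. Since $D$ is northwest, $C_j$ becomes an initial segment $[m]$, so Lemma~\ref{lem:step} applies.

If $T\in\Peel(D)$, then part (a) of that lemma shows that the compositions $\key(T_j)$ form a swap chain. They sort to the record of $T$.

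Conversely, take a swap chain. We construct tableaux $T_j$ with entries in $A_j$ and with $\alpha^j\preceq\key(T_j)$, starting from $T_{n+1}=\emptyset$. Given $T_{j+1}$, we have
\[
\alpha^j-\one_{C_j}\preceq\alpha^{j+1}\preceq\key(T_{j+1})
\]
on $A_j$. Part (b) supplies a tableau $T_j$ that begins with $C_j$ and satisfies $T_j-C_j=T_{j+1}$ and $\alpha^j\preceq\key(T_j)$. Then $T_1$ is $D$-peelable, and $\sh T_j=\sort(\key T_j)=\sort\alpha^j$ for all $j$.
\end{proof}

\section{Proof of results}\label{sec:proofs}

\subsection{Merging rows}
For a set $I$ of row indices, let $D_I$ consist of the cells of $D$ in those rows.

\begin{lemma}\label{lem:merge}
Let $D$ be northwest, and let $I_1,\dots,I_d$ partition its row indices. For each $s$, let $T^{(s)}\in\Peel(D_{I_s})$ have record $(\lambda_s^j)_j$. Then there is a unique $T\in\Peel(D)$ with record
\[
(\lambda_1^j\cup\dots\cup\lambda_d^j)_j.
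\]
If all but one of the $T^{(s)}$ are fixed, then $T$ determines the remaining one.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:chains}, the record of $T^{(s)}$ comes from a swap chain $(\alpha_s^j)_j$, where $\alpha_s^j$ is a composition on $A_j\cap I_s$. Let $\alpha^j$ be the composition on $A_j$ that restricts to $\alpha_s^j$ for every $s$.

A left swap on $A_j\cap I_s$ is also a left swap on $A_j$. Performing the swaps for each $s$ in turn shows that $(\alpha^j)_j$ is a swap chain for $D$. Theorem~\ref{thm:chains} now gives $T$. The last statement holds because unions of multisets can be cancelled, and a record determines its tableau.
\end{proof}

We call $T$ the \emph{merge} of the $T^{(s)}$. Swap chains are needed only to prove that it exists. To compute it, we peel each $T^{(s)}$, take unions of the shapes, and rebuild by reverse slides. A diagram with cells only in row $r$ has exactly one peelable tableau, a row of letters $r$. So no choice is involved in merging with single rows.

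\subsection{The injection}\label{ssec:map}
Let $v$ be the pattern of $w$ at $I$, and put $D=D(w)$. The cells of $D$ with rows in $I$ and columns in $w(I)$ form a relabelled copy of $D(v)$, and we identify the two. Thus $D_I$ is $D(v)$ together with the columns $w(k)$ for $k\notin I$. The sizes of these columns in $D_I$ are the parts of $q(I)$.

For $P\in\EG(v)$ of shape $\lambda$, we define $\iota(P)$ in five steps.
\begin{enumerate}
\item Apply $\phi$, obtaining an element of $\Peel(D(v)^t)$ of shape $\lambda$.
\item Merge it with the remaining rows of $(D_I)^t$, taken singly. The result lies in $\Peel((D_I)^t)$ and has shape $\lambda\cup q(I)$.
\item Apply $T\mapsto T^*$. The result $\psi_I(P)$ lies in $\Peel(D_I)$ and has shape $(\lambda\cup q(I))^t$.
\item Merge $\psi_I(P)$ with the rows $i\notin I$ of $D$, taken singly. The result lies in $\Peel(D)$.
\item Apply $\phi^{-1}$ to get an element of $\EG(w^{-1})$, and transpose it.
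\end{enumerate}

\begin{example}
Let $w=4261735$ and $I=[7]\setminus\{2\}$, so that $v=351624$. Rows $1,2,3,5$ of $D(w)$ occupy the columns $\{1,2,3\}$, $\{1\}$, $\{1,3,5\}$, $\{3,5\}$. We write tableaux row by row, and list records only at nonempty columns. For $P=124/23/45$ we have $\phi(P)=112/22/44$. After relabelling, the first four steps give
\[
\begin{array}{c|l|l}
\text{step}&\text{tableau}&\text{record}\\ \hline
1&113/33/55&322,\ 221,\ 11\\
2&113/23/35/5&3221,\ 221,\ 11\\
3&1113/335/5&431,\ 321,\ 221,\ 11\\
4&1113/235/3/5&4311,\ 321,\ 221,\ 11.
\end{array}
\]
Applying $\phi^{-1}$ gives $1235/246/3/5$. Hence $\iota(P)=1235/24/36/5$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main} and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps (1) and (5) are bijections by Theorem~\ref{thm:plac}, and step (3) is a bijection by Theorem~\ref{thm:star}. Steps (2) and (4) are well defined and injective by Lemma~\ref{lem:merge}. So $\iota$ is an injection into $\EG(w)$.

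Row $i$ of $D$ contributes the one-row shape $q(\{i\})^t$. The tableau after step (4) therefore has shape
\[
(\lambda\cup q(I))^t\cup\bigcup_{i\notin I}q(\{i\})^t,
\]
and transposing gives the stated formula. Each step uses $O(n^2)$ slides or involutions $\sigma_r$ on objects with $O(n^2)$ letters, so $\iota$ is computable in polynomial time.
\end{proof}

As observed in~\cite[Remark 4.5]{BP}, an injection of this kind gives one on reduced words.

\begin{corollary}
If $v$ is a pattern of $w$, there is an explicit injection $\Red(v)\to\Red(w)$ such that two words are Coxeter--Knuth equivalent if and only if their images are.
\end{corollary}

\begin{proof}
Send the word with Edelman--Greene tableaux $(P,Q)$ to the word with tableaux $(\iota(P),Q^+)$. Here $Q^+$ extends $Q$ by numbering the cells of $\sh(\iota(P))/\sh(P)$ row by row. Both claims follow from the injectivity of $\iota$.
\end{proof}

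Finally, we merge the tableaux of several patterns at once.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Encode a peelable tableau with record $(\lambda^j)_j$ by the integer vector $((\lambda^j)^t)_j$, padded with zeros to a fixed length. For a fixed diagram this encoding is injective. Since $(\lambda\cup\mu)^t=\lambda^t+\mu^t$, merging tableaux adds their vectors.

Let $B_s$ be the set of vectors of the tableaux $\psi_{I_s}(P)$ for $P\in\EG(v_s)$. Steps (1)--(3) are injective, so $|B_s|=|\EG(v_s)|$. By Lemma~\ref{lem:merge}, every element of $B_1+\dots+B_d$ is the vector of a $D(w)$-peelable tableau. Step (5) then gives
\[
|\EG(w)|\ge|B_1+\dots+B_d|.
\]

Nonempty finite sets $B,B'$ of integer vectors satisfy $|B+B'|\ge|B|+|B'|-1$. Indeed, in lexicographic order the sets $B+\min B'$ and $\max B+B'$ have exactly one element in common. Applying this $d-1$ times proves the first inequality.

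For the second, form $B_s$ using only the tableaux $P$ of shape $\lambda_s$. These sets are nonempty by hypothesis. Every merge now has shape $\bigcup_s(\lambda_s\cup q(I_s))^t=\nu^t$, so step (5) produces tableaux of shape $\nu$. The same count completes the proof.
\end{proof}

\end{document}
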